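\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Asymptotics of the fractional gradient beyond the Hardy space]{Fractional gradient and fractional variation:\\ asymptotics beyond the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the behavior in $L^1$, as $\alpha\to0^+$, of the fractional gradient $\nabla^\alpha f$ of every $f\in\bigcup_{\sigma\in(0,1)}W^{\sigma,1}(\R^n)$, with no Hardy space assumption. There are a vector field $V$ and a function $\tau$, independent of $\alpha$, such that $\nabla^\alpha f=\tau^{-\alpha}V$ up to a vanishing relative error. The fractional variation is a Laplace transform of the $L^1$-norms of the truncated Riesz transforms of $f$, up to a sublogarithmic remainder that cannot be improved. Under an optimal $\log\log$ moment condition, the absolute errors vanish and $V$ is the Riesz transform of $f$. We characterize all possible growth rates of the fractional variation, and we find the best dimension-free constant in its interpolation inequality. These results strengthen theorems of Bru\`e, Calzi, Comi and Stefani.
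\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional gradient and related spaces}

The \emph{fractional gradient} of order $\alpha\in(0,1)$ is the operator
\[
\nabla^\alpha f(x):=\mu_{n,\alpha}\int_{\R^n}\frac{y\,(f(x+y)-f(x))}{|y|^{n+\alpha+1}}\,dy,
\qquad
\mu_{n,\alpha}:=2^\alpha\pi^{-\frac n2}\frac{\Gamma(\frac{n+\alpha+1}2)}{\Gamma(\frac{1-\alpha}2)}.
\]
Its symbol is $i\xi|\xi|^{\alpha-1}$, so it connects the Riesz transform $\nabla^0=R$ with the gradient $\nabla^1=\nabla$. Extended by duality, it gives the space $S^{\alpha,p}(\R^n)$ of those $f\in L^p$ with $\nabla^\alpha f\in L^p$, and the space $BV^\alpha(\R^n)$ of those $f\in L^1$ whose fractional gradient is a finite measure $D^\alpha f$, see~\cite{SS15,CS19}. The number $|D^\alpha f|(\R^n)$ is the \emph{fractional variation} of~$f$.

By \cite[Theorems~3.18 and~3.32]{CS19}, an integrable function has finite fractional variation for all small $\alpha>0$ exactly when it belongs to
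\[
\W:=\bigcup_{\sigma\in(0,1)}W^{\sigma,1}(\R^n),
\]
and then $|D^\alpha f|(\R^n)=\|\nabla^\alpha f\|_1$ for small $\alpha$. So $\W$ is the largest subspace of $L^1$ on which the limit $\alpha\to0^+$ can be studied in this norm.

\subsection{Asymptotic behavior of the fractional gradient}

For Gagliardo seminorms, the limits as the order tends to $1$ and to $0$ are due to Bourgain--Brezis--Mironescu~\cite{BBM01} and Maz'ya--Shaposhnikova~\cite{MS02}. For $\nabla^\alpha$, Comi and Stefani~\cite{CS23} treated $\alpha\to1^-$. The limit $\alpha\to0^+$ is the subject of the paper~\cite{BCCS} of Bru\`e, Calzi, Comi and Stefani. Their Theorems~5.4 and~5.6 give
\begin{align}
\|\nabla^\alpha f-Rf\|_1&\to0&&\text{for }f\in\W\cap H^1(\R^n),\label{i:strong}\\
\alpha\,\|\nabla^\alpha f\|_1&\to n\omega_n\mu_{n,0}\Big|\int_{\R^n}f\,dx\Big|&&\text{for }f\in\W,\label{i:energy}
\end{align}
where $H^1(\R^n)$ is the Hardy space. They also prove \eqref{i:strong} in the norms of $H^1$ and of $L^p$, $1<p<\infty$, for $f$ in the corresponding spaces. If $f$ has zero integral but is not in $H^1$, these results only say that $\|\nabla^\alpha f\|_1$ diverges and is $o(1/\alpha)$.

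We remove the Hardy space assumption. For \emph{every} nonzero $f\in\W$ we construct $V\colon\R^n\to\R^n$ and $\tau\colon\R^n\to[1,\infty)$, independent of $\alpha$, such that
\begin{equation}\label{i:profile}
\lim_{\alpha\to0^+}\frac{\|\nabla^\alpha f-\tau^{-\alpha}V\|_1}{\|\nabla^\alpha f\|_1}=0.
\end{equation}
Thus a single scale $\tau(x)$ governs $\nabla^\alpha f$ at the point $x$. The limit \eqref{i:strong} is the case $V=Rf$, $\tau=1$. For the energy, let $R_{<t}$ be the Riesz transform with kernel restricted to the ball of radius~$t$. We prove that, for every $f\in\W$,
\begin{equation}\label{i:formula}
\|\nabla^\alpha f\|_1=\frac{\mu_{n,\alpha}}{\mu_{n,0}}\,\alpha\int_0^\infty\|R_{<t}f\|_1\,\frac{dt}{t^{1+\alpha}}+o\big(\log(2+\|\nabla^\alpha f\|_1)\big).
\end{equation}
This contains \eqref{i:energy}, reduces its error from $o(1/\alpha)$ to $o(\log(1/\alpha))$, and gives the leading term in all the remaining cases.

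One would like the absolute errors in \eqref{i:profile} and \eqref{i:formula} to vanish. We prove that they do, with $V=Rf$ and with the factor $\mu_{n,\alpha}/\mu_{n,0}$ inserted in \eqref{i:profile}, whenever $f$ belongs to
\[
\W_*:=\Big\{f\in\W: f=f_1+g,\ f_1\in H^1(\R^n),\ \int_{\R^n}|g|\log\log(e^e+|x|)\,dx<\infty\Big\}.
\]
We also prove that they do not in general. Both statements fail if the weight is replaced by any $o(\log\log|x|)$, and no rate can be added to the remainder in \eqref{i:formula}.

Finally, we determine which behaviors occur. Up to asymptotic equivalence, the functions $\alpha\mapsto\|\nabla^\alpha f\|_1$ with $f\in\W$ are exactly the Laplace transforms
\[
\alpha\mapsto\int_0^\infty e^{-\alpha s}\psi(s)\,ds
\]
of bounded functions $\psi\ge0$ having a limit at infinity. The two cases settled in~\cite{BCCS} are those in which $\psi$ is integrable or has a positive limit.

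\subsection{Fractional interpolation inequalities}

The main tools of \cite{BCCS} are interpolation inequalities that are stable in the intermediate order. For $p=1$, Theorem~4.2 of that paper reads
\begin{equation}\label{i:interp}
|D^\beta f|(\R^n)\le c_{n,\alpha}\,\|f\|_{H^1}^{1-\beta/\alpha}\,|D^\alpha f|(\R^n)^{\beta/\alpha},\qquad0\le\beta<\alpha\le1.
\end{equation}
We show that, for $\beta>0$, the best constant in \eqref{i:interp} that is independent of the dimension is
\[
\frac{\big(2\,\Gamma(1+\frac\alpha2)\big)^{1-\beta/\alpha}}{\Gamma(1+\frac{\alpha-\beta}2)}<2,
\]
and that $\|f\|_{H^1}=\|f\|_1+\|Rf\|_1$ may be replaced by $\|Rf\|_1$. After this replacement, the best constant independent of $\beta$ is $2$ in every dimension. The upper bound also holds for three arbitrary orders, in $L^p$ and in~$H^1$.

\subsection{Related work and open problems}

Refinements of the Maz'ya--Shaposhnikova formula for Gagliardo seminorms and fractional perimeters can be found in~\cite{DNP21,DM21,DFP26}. There the absolute value is taken before integrating over scales. For $\nabla^\alpha$ it is taken afterwards, and the content of \eqref{i:formula} is that different scales hardly cancel. We derive this from a local form of the weak $(1,1)$ inequality for the maximal Riesz transform. The splitting of the kernel at a variable radius is already used in~\cite{BCCS}. Our construction of $V$ is a disjointification in the spirit of Kadec and Pe\l czy\'nski~\cite{KP62}.

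The existence of some absolute constant in \eqref{i:interp} can be deduced from the classical moment inequality for fractional powers of operators~\cite{K66}. The exact constant comes from a one-dimensional Landau--Kolmogorov problem for fractional derivatives, of the kind studied by Arestov~\cite{A79}, see also~\cite{BCPS14}. We claim no novelty for that one-dimensional step. The new point is that fractional gradients attain its constant as $n\to\infty$. For the relation between \eqref{i:interp} and complex interpolation, see~\cite{G26}.

We do not determine the best interpolation constant when both $n$ and $\beta$ are fixed, nor for $1<p<\infty$. We also give no rate in \eqref{i:profile} for $f\notin\W_*$.

\subsection{Organization of the paper}

Section~\ref{s:prelim} collects the estimates on truncated Riesz transforms. Section~\ref{s:interp} contains the interpolation inequality. The asymptotic theorems and their optimality are stated and proved in Section~\ref{s:asym}, which does not depend on Section~\ref{s:interp}.

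\section{Preliminaries}\label{s:prelim}

\subsection{General notation}

All functions are real- or $\R^n$-valued. We write $\|\cdot\|_p$ for the $L^p$-norm and $[f]_\sigma:=\iint|f(x)-f(y)|\,|x-y|^{-n-\sigma}\,dx\,dy$. The letters $C,c$ denote positive constants depending only on~$n$, and $u\sim v$ means $u/v\to1$. We fix $\rho\in C_c^\infty(B_{1/2})$ with $\rho\ge0$ and $\int\rho=1$. We let $\Q_t$ be the standard partition of $\R^n$ into cubes of side $t$, and $3Q$ the cube concentric with $Q$ of triple side. With $\omega_n:=|B_1|$, we set
\[
K(y):=\mu_{n,0}\frac y{|y|^{n+1}},\quad
\lambda_n:=n\omega_n\mu_{n,0},\quad
\kappa_\alpha:=\frac{\mu_{n,\alpha}}{\mu_{n,0}}=1+O(\alpha),\quad
d\nu_\alpha:=\frac{\alpha\,dt}{t^{1+\alpha}}.
\]

\subsection{Truncated Riesz transforms}

For $f\in L^1(\R^n)$ and $0<s<t$, let
\[
R_{s,t}f(x):=\int_{\{s<|y|<t\}}K(y)f(x+y)\,dy,\qquad R_{>s}f:=R_{s,\infty}f.
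\]
By \cite[Chapter~II, Theorem~4]{S70}, the limit $Rf=\lim_{s\to0^+}R_{>s}f$ exists a.e., and
\begin{equation}\label{weak}
\Big|\Big\{\sup_{s>0}|R_{>s}f|>\ell\Big\}\Big|\le C\,\frac{\|f\|_1}\ell\qquad\text{for all }\ell>0.
\end{equation}
We put
\[
R_{<t}f:=Rf-R_{>t}f,\qquad M_tf:=\sup_{0<s\le t}|R_{<s}f|,\qquad h_f(t):=\|R_{<t}f\|_1.
\]
If $f\in\W$, then $R_{<t}f(x)=\int_{B_t}K(y)(f(x+y)-f(x))\,dy$. Minkowski's inequality gives
\begin{equation}\label{basic}
\begin{aligned}
\|R_{s,t}f\|_1&\le\lambda_n\|f\|_1\log\tfrac ts,&\qquad\|R_{s,t}f\|_\infty&\le Cs^{-n}\|f\|_1,\\
h_f(t)&\le\mu_{n,0}\,t^\sigma[f]_\sigma,& h_f(t)&\le\lambda_nt\,|Df|(\R^n).
\end{aligned}
\end{equation}
Since $\nu_\alpha((t,\infty))=t^{-\alpha}$, Fubini's Theorem yields, for $f\in W^{\sigma,1}(\R^n)$ and $0<\alpha<\sigma$,
\begin{equation}\label{repr}
\nabla^\alpha f=\kappa_\alpha\int_0^\infty R_{<t}f\,d\nu_\alpha(t).
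\end{equation}

On $(1,\infty)$, the $\nu_\alpha$ are probability measures whose mass escapes to infinity as $\alpha\to0^+$. Hence, for locally bounded $u,v\ge0$ with $v(t)=O(\log t)$ and $\liminf_{t\to\infty}v(t)>0$,
\begin{equation}\label{abel}
u=o(v)\ \text{as }t\to\infty\quad\implies\quad\int_1^\infty u\,d\nu_\alpha=o\Big(\int_1^\infty v\,d\nu_\alpha\Big)\ \text{as }\alpha\to0^+.
\end{equation}
For $f\in\W$ and fixed $r>0$, \eqref{basic} gives $\int_0^rh_f\,d\nu_\alpha\to0$ and $\|\nabla^\alpha f\|_1=O(1/\alpha)$. Moreover, $R_{<t}f$ and $\nabla^\alpha f$ converge a.e.\ to $Rf$ as $t\to\infty$ and $\alpha\to0^+$, respectively. By Fatou's Lemma, both $h_f(t)$ and $\|\nabla^\alpha f\|_1$ diverge if $f\in\W\setminus H^1(\R^n)$.

We shall also need the operator
\[
U_{\alpha,t}f(x):=\int_{\{|y|>t\}}K(y)\Big(\frac t{|y|}\Big)^\alpha f(x+y)\,dy.
\]

\begin{lemma}[Kernel estimates]\label{l:kernel}
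Let $f\in L^1(\R^n)$, $t>0$ and $\alpha\in[0,\frac12]$.
\begin{enumerate}[(i)]
\item Let $t\le s<T\le\infty$, $k(y):=K(y)(s/|y|)^\alpha\chi_{\{s<|y|<T\}}$ and $u(x):=\int k(y)f(x+y)\,dy$. Then
\[
\int_{\R^n}\sup_{|z|\le4\sqrt n\,t}|k(y+z)-k(y)|\,dy\le C,\qquad
\sum_{Q\in\Q_t}|Q|\sup_Q|u|\le\|u\|_1+C\|f\|_1.
\]
\item If $f$ vanishes outside $B_r$, $m:=\int f$ and $r'\ge2r$, then
\[
\int_{\{|x|>r'\}}\big|R_{<t}f+mK\chi_{B_t}\big|\,dx\le C\,\frac r{r'}\,\|f\|_1.
\]
\item If $\alpha>0$ and $f\in W^{\alpha,1}(\R^n)$, then $\|U_{\alpha,t}f\|_1\le C(t^\alpha\|\nabla^\alpha f\|_1+\|f\|_1)$. If $f\in H^1(\R^n)$, then $\|R_{>t}f\|_1$ is bounded in $t$ and tends to $0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of (i)}. By scaling, take $s=1$. The supremum in the statement, which we call $\omega(y)$, is at most
\[
C(1+|y|)^{-n-1}+C(1+|y|)^{-n}\chi_{\{||y|-T|\le4\sqrt n\}}.
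\]
This proves the first bound. For the second, integrate over $x\in Q$ the inequality $\sup_Q|u|\le|u(x)|+\int\omega(y)|f(x+y)|\,dy$, and sum over $Q$.

\textit{Proof of (ii)}. If $|z|\le r$ and $|x|\ge2r$, the values of the odd function $K\chi_{B_t}$ at $z-x$ and at $-x$ differ by at most $Cr|x|^{-n-1}+C|x|^{-n}\chi_{\{||x|-t|\le r\}}$. Integrate in $z$ against $|f|$, and then in $x$.

\textit{Proof of (iii)}. This is Cotlar's comparison with a mollified operator. The function
\[
q(x):=-K(x)|x|^{-\alpha}\chi_{\{|x|>1\}}-\kappa_\alpha^{-1}\nabla^\alpha\rho(x)
\]
satisfies $|q(x)|\le C(1+|x|)^{-n-1}$. Writing $q_t:=t^{-n}q(\cdot/t)$, and likewise for $\rho$, we have
\[
U_{\alpha,t}f=\kappa_\alpha^{-1}t^\alpha\rho_t*\nabla^\alpha f+q_t*f.
\]
This gives the norm bounds, the one for $R_{>t}$ being the case $\alpha=0$. If $f\in H^1(\R^n)$, both $f$ and $Rf$ have zero integral, so both convolutions tend to $0$ in $L^1$ as $t\to\infty$.
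\end{proof}

\subsection{Interaction between small and large scales}

Let $\Phi(m,a):=m\log(1+a/m)$, with $\Phi(0,a):=0$. On $[0,\infty)^2$, this function is nondecreasing in each variable, concave and $1$-homogeneous, and therefore superadditive.

\begin{lemma}[Logarithmic overlap]\label{l:overlap}
Let $g\in L^1(\R^n)$ and $t>0$, and set $m_Q:=\int_{3Q}|g|\,dx$ for $Q\in\Q_t$. Then
\begin{equation}\label{locweak}
|\{x\in Q:M_tg(x)>\ell\}|\le C\,m_Q/\ell\qquad\text{for all }\ell>0.
\end{equation}
Moreover, for every family $\mathcal F\subset\Q_t$ and every measurable $u\ge0$,
\[
\int_{\bigcup\mathcal F}\min\{M_tg,u\}\,dx\le C\,\Phi\Big(\sum_{Q\in\mathcal F}m_Q,\ \sum_{Q\in\mathcal F}|Q|\sup_Qu\Big).
\]
\end{lemma}

\begin{proof}
On $Q$ we have $M_tg=M_t(g\chi_{3Q})$, so \eqref{locweak} follows from \eqref{weak}. The measure in \eqref{locweak} is also at most $|Q|$, hence at most $Cm_Q|Q|/(m_Q+\ell|Q|)$. Integrating over $0<\ell<\sup_Qu$ gives
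\[
\int_Q\min\{M_tg,u\}\,dx\le C\,\Phi\big(m_Q,|Q|\sup_Qu\big).
\]
We conclude by superadditivity.
\end{proof}

Note that $\sum_{Q\in\Q_t}m_Q=3^n\|g\|_1$.

\section{Interpolation inequalities}\label{s:interp}

In this section $BV^1=BV$, $S^{1,p}=W^{1,p}$ and $HS^{\alpha,1}=\{f\in H^1:\nabla^\alpha f\in H^1\}$. By \cite[Theorem~3.3]{BCCS}, $BV^0=H^1$ and $|D^0f|(\R^n)=\|Rf\|_1$.

\begin{theorem}[Optimal interpolation constant]\label{t:interp}
Let $0\le\gamma<\beta<\alpha\le1$ and set
\[
\theta:=\frac{\beta-\gamma}{\alpha-\gamma},\qquad a:=\frac{\alpha-\gamma}2,\qquad\Lambda:=\frac{(2\,\Gamma(1+a))^{1-\theta}}{\Gamma(1+a(1-\theta))}.
\]
\begin{enumerate}[(i)]
\item If $f\in BV^\gamma(\R^n)\cap BV^\alpha(\R^n)$, then
\begin{equation}\label{interp}
|D^\beta f|(\R^n)\le\Lambda\,|D^\gamma f|(\R^n)^{1-\theta}\,|D^\alpha f|(\R^n)^\theta.
\end{equation}
The same inequality holds for the $L^p$-norms of the three gradients if $f\in S^{\alpha,p}(\R^n)$ and $1<p<\infty$, and for their $H^1$-norms if $f\in HS^{\alpha,1}(\R^n)$.
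\item No constant smaller than $\Lambda$ makes \eqref{interp} true in all dimensions. For $\gamma=0$, this remains so if $|D^0f|(\R^n)$ is replaced by $\|f\|_{H^1}$.
\item We have $\Lambda<2$. For each $n$, $\gamma$ and $\alpha$, the least constant for which \eqref{interp} holds for all $\beta\in(\gamma,\alpha)$ is~$2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b:=a\theta$, and let $\Lap$ denote the Laplace transform.

\textit{Proof of (i)}. The measure $d\varpi:=\frac{\sin\pi a}\pi\,t^{-1}(t-1)^{-a}\,dt$ on $(1,\infty)$ satisfies
\begin{equation}\label{arcsine}
\Lap\varpi(z)=\frac{z^a}{\Gamma(a)}\int_1^\infty t^{a-1}e^{-tz}\,dt,\qquad z>0,
\end{equation}
because both sides vanish at infinity and have derivative $-z^{a-1}e^{-z}/\Gamma(a)$. Letting $z\to0^+$ shows that $\varpi$ is a probability measure. Replacing $z$ by $\ell z$ and averaging against $b\ell^{-1-b}\,d\ell$ on $(1,\infty)$, we get a probability measure $\varpi'$ with
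\[
\Lap\varpi'(z)=\frac{z^a}{\Gamma(a)}\int_1^\infty(t^{a-1}-t^{a-b-1})e^{-tz}\,dt.
\]
Therefore
\[
z^b=z^a\Lap k(z)+\frac{\Gamma(a)}{\Gamma(a-b)}\big(1-\Lap\varpi'(z)\big),\qquad k(t):=\frac{t^{a-b-1}-t^{a-1}}{\Gamma(a-b)}\chi_{(0,1)}(t).
\]
Put $z=r|\xi|^2$ with $r>0$, and multiply by $r^{-b}i\xi|\xi|^{\gamma-1}$. Since $e^{-tr|\xi|^2}$ is the Fourier transform of a probability measure, we obtain
\[
\nabla^\beta f=m_1*\nabla^\alpha f+m_0*\nabla^\gamma f
\]
for two scalar measures with
\[
|m_1|(\R^n)\le\frac{\theta\,r^{a-b}}{\Gamma(1+a-b)},\qquad|m_0|(\R^n)\le\frac{2(1-\theta)\Gamma(1+a)\,r^{-b}}{\Gamma(1+a-b)}.
\]
For $f\in BV^\gamma\cap BV^\alpha$, this is an identity between measures, checked on Fourier transforms. It extends from $C_c^\infty$ to $S^{\alpha,p}$ by density and continuity~\cite[Theorems~4.5 and~A.1]{BCCS}. Let $X_\gamma$ and $X_\alpha$ be the norms of $\nabla^\gamma f$ and $\nabla^\alpha f$ in any of the spaces considered, with $f\ne0$. Young's inequality and the choice $r^a=2\Gamma(1+a)X_\gamma/X_\alpha$ give the claim.

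\textit{Proof of (ii)}. Let $\Lambda'$ be admissible in all dimensions. For $\phi\in C_c^\infty((0,\infty))$ and $s\in[0,1)$, the Riemann--Liouville derivative
\[
\partial^s\phi(t):=\frac1{\Gamma(1-s)}\int_0^t(t-u)^{-s}\phi'(u)\,du
\]
is integrable and has Laplace transform $z^s\Lap\phi(z)$. Let $G_t$ be the heat kernel of $\R^n$, fix $T>0$, and set
\[
f_n:=\int_0^\infty G_{t+T}\,\partial^{(1-\gamma)/2}\phi(t)\,dt.
\]
Then $\|f_n\|_1$ is bounded in $n$ and, by Fourier transform,
\[
\nabla^{\gamma+2s}f_n=\int_0^\infty\nabla G_{t+T}\,\partial^s\phi(t)\,dt,\qquad s\in\{0,b,a\}.
\]
We have $\nabla G_t=-\frac x{2t}G_t$ and $\|\nabla G_t\|_1=A_nt^{-1/2}$ with $A_n\to\infty$. For the probability measure proportional to $|\nabla G_t|\,dx$, the variable $|x|^2/(4t)$ has the Gamma distribution of parameter $\frac{n+1}2$. Hence $|x|^2/(2n)\to t$ in probability as $n\to\infty$. It follows that
\[
\lim_{n\to\infty}A_n^{-1}\|\nabla^{\gamma+2s}f_n\|_1=\int_0^\infty\frac{|\partial^s\phi(t)|}{\sqrt{t+T}}\,dt.
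\]
Indeed, the upper bound is Minkowski's inequality, and the lower bound follows by testing against $\zeta(|x|^2/(2n))\,x/|x|$ with $\zeta$ continuous and $|\zeta|\le1$. Since $A_n^{-1}\|f_n\|_1\to0$, letting $n\to\infty$ and then $T\to\infty$ gives, in both versions of the statement,
\[
\|\partial^b\phi\|_1\le\Lambda'\|\phi\|_1^{1-\theta}\|\partial^a\phi\|_1^\theta.
\]

Now take $\phi=\phi_0*\eta_\eps$, where $\phi_0(t):=t^{a-1}\chi_{(0,1)}(t)/\Gamma(a)$ and $\eta_\eps\ge0$ is a mollifier supported in $(0,\eps)$. Then $\|\phi\|_1=1/\Gamma(1+a)$. By \eqref{arcsine} we have $z^a\Lap\phi_0=1-\Lap\varpi$, so $\|\partial^a\phi\|_1\le2$. The function $\partial^b\phi$ has zero integral, and its integral over $(0,1)$ is
\[
\int\eta_\eps(u)\frac{(1-u)^{a-b}}{\Gamma(1+a-b)}\,du\longrightarrow\frac1{\Gamma(1+a-b)}\qquad\text{as }\eps\to0^+.
\]
Thus $\liminf_{\eps\to0^+}\|\partial^b\phi\|_1\ge2/\Gamma(1+a-b)$, and $\Lambda'\ge\Lambda$.

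\textit{Proof of (iii)}. Convexity of $F(x):=\log\Gamma(1+x)$ gives
\[
\log\Lambda\le(1-\theta)\log2+\theta\big(aF'(a)-F(a)\big)\le(1-\theta)\log2+\theta F'(1)<\log2,
\]
since $F'(1)=0.42\ldots$. Let $\Lambda'$ be admissible for all $\beta$ in dimension $n$, and let $|D|^s$ be the multiplier $|\xi|^s$ on $\R$. We claim that
\begin{equation}\label{oneD}
\big\||D|^{2a\theta}g\big\|_1\le\Lambda'\|g\|_1^{1-\theta}\big\||D|^{2a}g\big\|_1^\theta\qquad\text{for all }g\in C_c^\infty(\R).
\end{equation}
First suppose instead that $\hat g\in C_c^\infty(\R\setminus\{0\})$, and write $g=\nabla^\gamma g_0$. Apply \eqref{interp} to $g_0(x_1)\zeta(\eps x_2,\dots,\eps x_n)$, where $0\ne\hat\zeta\in C_c^\infty(\R^{n-1})$. After rescaling the last $n-1$ variables, the symbols converge smoothly on the spectrum as $\eps\to0^+$, and the inequality for $g$ follows. Smooth truncation of low and high frequencies extends it to all $g\in C_c^\infty(\R)$ with zero integral. Applying it to $g-g(\cdot-z)$ and letting $z\to\infty$ proves \eqref{oneD}.

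Take $g\ge0$ with $\int g=1$. The function $|D|^sg$ has zero integral and converges uniformly to $g$ as $s\to0^+$. Hence $\liminf_{s\to0^+}\||D|^sg\|_1\ge2$. Letting $\theta\to0^+$ in \eqref{oneD} gives $\Lambda'\ge2$.
\end{proof}

\section{Asymptotic behavior of the fractional gradient as \texorpdfstring{$\alpha\to0^+$}{alpha tends to 0}}\label{s:asym}

\subsection{Strong and energy asymptotics}

We begin with the extension of \eqref{i:strong}.

\begin{theorem}[Strong asymptotics]\label{t:strong}
Let $f\in\W$, $f\ne0$.
\begin{enumerate}[(i)]
\item There are measurable $V\colon\R^n\to\R^n$ and $\tau\colon\R^n\to[1,\infty)$ such that
\begin{align}
\|R_{<t}f-\chi_{\{\tau\le t\}}V\|_1&=o(h_f(t))&&\text{as }t\to\infty,\label{jump}\\
\|\nabla^\alpha f-\tau^{-\alpha}V\|_1&=o(\|\nabla^\alpha f\|_1)&&\text{as }\alpha\to0^+.\label{profile}
\end{align}
\item If $f\in\W_*$, one can take $V=Rf$ and choose $\tau$ so that
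\[
\lim_{t\to\infty}\|R_{<t}f-\chi_{\{\tau\le t\}}Rf\|_1=0,\qquad\lim_{\alpha\to0^+}\|\nabla^\alpha f-\kappa_\alpha\tau^{-\alpha}Rf\|_1=0.
\]
\end{enumerate}
\end{theorem}

The remainder in \eqref{i:formula} is, up to its sign,
\[
\E_\alpha(f):=\kappa_\alpha\int_0^\infty h_f\,d\nu_\alpha-\|\nabla^\alpha f\|_1,
\]
which is nonnegative by \eqref{repr}.

\begin{theorem}[Energy asymptotics]\label{t:energy}
If $0\ne f\in W^{\sigma,1}(\R^n)$, $\sigma\in(0,1)$ and $0<\alpha\le\sigma/2$, then
\begin{equation}\label{quant}
\E_\alpha(f)\le C\|f\|_1\log\Big(2+\frac{\|\nabla^\alpha f\|_1}{\|f\|_1}\Big)+C\,\frac\alpha\sigma\,[f]_\sigma.
\end{equation}
As $\alpha\to0^+$, we have $\E_\alpha(f)=o(\log(2+\|\nabla^\alpha f\|_1))$ for all $f\in\W$, and $\E_\alpha(f)\to0$ for all $f\in\W_*$.
\end{theorem}

\begin{remark}
Let $m:=\int f$. If $f\in\W$ has compact support, Lemma~\ref{l:kernel}(ii) gives, for large $r$ and $t\ge2r$,
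\[
h_f(t)=\int_{B_r}|Rf|\,dx+\lambda_n|m|\log\frac tr+O\Big(\frac1r\Big).
\]
Thus $h_f(t)-\lambda_n|m|\log t$ converges, and Theorem~\ref{t:energy} yields the second-order expansion
\[
\|\nabla^\alpha f\|_1=\frac{n\omega_n\mu_{n,\alpha}|m|}\alpha+\lim_{r\to\infty}\Big(\int_{B_r}|Rf|\,dx-\lambda_n|m|\log r\Big)+o(1).
\]
By approximation and \eqref{basic}, $h_f(t)/\log t\to\lambda_n|m|$ for all $f\in\W$, which recovers \eqref{i:energy}.

Moreover, $\|\tau^{-\alpha}V\|_1$ is the Laplace--Stieltjes transform of $s\mapsto\int_{\{\tau\le e^s\}}|V|\,dx$. Hence Theorem~\ref{t:strong} and Karamata's Tauberian Theorem \cite[Theorem~1.7.1]{BGT87} give, for $A>0$ and $\gamma\in[0,1]$,
\[
\|\nabla^\alpha f\|_1\sim A\,\Gamma(1+\gamma)\,\alpha^{-\gamma}\iff h_f(t)\sim A(\log t)^\gamma.
\]
\end{remark}

\begin{theorem}[Possible growth rates]\label{t:rates}
Let $E\colon(0,1)\to(0,\infty)$. The following are equivalent.
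\begin{enumerate}[(i)]
\item There is $f\in\W$ such that $\|\nabla^\alpha f\|_1\sim E(\alpha)$ as $\alpha\to0^+$.
\item There is a bounded measurable $\psi\colon[0,\infty)\to[0,\infty)$, having a limit at infinity, such that $\int_0^\infty e^{-\alpha s}\psi(s)\,ds\sim E(\alpha)$ as $\alpha\to0^+$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}
The following hold.
\begin{enumerate}[(i)]
\item If $\delta(\alpha)>0$ tends to $0$ as $\alpha\to0^+$, there is $f\in W^{1,1}(\R^n)$ with $\int f=1$ and
\[
\limsup_{\alpha\to0^+}\frac{\E_\alpha(f)}{\delta(\alpha)\log\|\nabla^\alpha f\|_1}=\infty.
\]
\item Let $w\colon[0,\infty)\to[0,\infty)$ be measurable and locally bounded, with $w(r)=o(\log\log r)$ as $r\to\infty$. There is $f\in W^{1,1}(\R^n)$ with $\int|f|\,w(|x|)\,dx<\infty$ such that
\[
\limsup_{\alpha\to0^+}\E_\alpha(f)=\infty\quad\text{and}\quad\limsup_{\alpha\to0^+}\|\nabla^\alpha f-\tau^{-\alpha}V\|_1=\infty
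\]
for all measurable $V\colon\R^n\to\R^n$ and $\tau\colon\R^n\to[1,\infty)$.
\end{enumerate}
\end{theorem}

Since $(\kappa_\alpha-1)\|\nabla^\alpha f\|_1$ is bounded, inserting $\kappa_\alpha$ does not affect the last statement.

\subsection{Proof of Theorem~\ref{t:strong}}

For any $V$ and $\tau\ge1$, we have $\tau^{-\alpha}=\int_1^\infty\chi_{\{\tau\le t\}}\,d\nu_\alpha(t)$. Hence \eqref{repr} gives
\begin{align}
\|\kappa_\alpha^{-1}\nabla^\alpha f-\tau^{-\alpha}V\|_1&\le\int_0^1h_f\,d\nu_\alpha+\int_1^\infty\|R_{<t}f-\chi_{\{\tau\le t\}}V\|_1\,d\nu_\alpha(t),\label{avg1}\\
\|\tau^{-\alpha}V\|_1&=\int_1^\infty\|\chi_{\{\tau\le t\}}V\|_1\,d\nu_\alpha(t).\label{avg2}
\end{align}
In the constructions below, the integrands are locally bounded on $[1,\infty)$. By \eqref{abel}, it is then enough to prove the statements about $t\to\infty$.

\begin{proof}[Proof of (i)]
If $f\in H^1(\R^n)$, take $V=Rf$ and $\tau=1$, and use Lemma~\ref{l:kernel}(iii). So assume that $f\notin H^1(\R^n)$ and $\|f\|_1=1$.

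\textit{Step 1: blocks of scales}. Let $t_0:=1$. For $j\ge1$, let $t_j$ be the smallest $t>t_{j-1}$ with $\|R_{t_{j-1},t}f\|_1=j$. It exists because this norm is continuous in $t$ and $h_f(t)\to\infty$. By \eqref{basic}, $t_j\to\infty$. Put $d_j:=R_{t_{j-1},t_j}f$, so that $\|d_j\|_1=j$ and $|d_j|\le2M_{t_j}f$.

Let $u_j$ be equal to $j^2|Q|^{-1}\int_{3Q}|f|\,dx$ on each $Q\in\Q_{t_j}$. Choose $r_j$ with $\int_{\{|x|\ge r_j\}}|d_j|\,dx\le1$, and set
\[
A_j:=\{|d_j|>u_j\}\cap B_{r_j}.
\]
Lemma~\ref{l:overlap} gives
\begin{equation}\label{Aj}
\int_{\R^n\setminus A_j}|d_j|\,dx\le C\log(1+j),\qquad|A_j\cap Q|\le Cj^{-2}|Q|\quad\text{for }Q\in\Q_{t_j}.
\end{equation}

\textit{Step 2: disjointification}. Let $i<j$. Since $t_i\le t_{j-1}$, \eqref{Aj} and Lemma~\ref{l:kernel}(i) give
\[
\int_{A_i}|d_j|\,dx\le Ci^{-2}\sum_{Q\in\Q_{t_i}}|Q|\sup_Q|d_j|\le Ci^{-2}j.
\]
For fixed $i$, the left-hand side is also at most $C|A_i|\,t_{j-1}^{-n}$, which tends to $0$ as $j\to\infty$. By dominated convergence, $\sum_{i<j}\int_{A_i}|d_j|\,dx=o(j)$. Thus the disjoint sets $S_j:=A_j\setminus\bigcup_{i<j}A_i$ satisfy
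\[
\int_{\R^n\setminus S_j}|d_j|\,dx=o(j).
\]
Define $(V,\tau):=(d_j,t_j)$ on $S_j$, and $(V,\tau):=(0,1)$ outside $\bigcup_jS_j$. For $t_k\le t<t_{k+1}$,
\[
\|R_{<t}f-\chi_{\{\tau\le t\}}V\|_1\le h_f(1)+\sum_{j\le k}\int_{\R^n\setminus S_j}|d_j|\,dx+k+1=o(k^2),
\]
while $\|\chi_{\{\tau\le t\}}V\|_1=\sum_{j\le k}\int_{S_j}|d_j|\,dx\sim k^2/2$. This proves \eqref{jump}.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $f=f_1+g$ as in the definition of $\W_*$. By homogeneity, assume $\|g\|_1\le1$.

\textit{Step 1: choice of $\tau$}. Let
\[
\tau(x):=\inf\{t\ge1:|R_{<t}g(x)|\ge|R_{>t}g(x)|\}.
\]
For a.e.\ $x$, both terms are continuous in $t$, and they tend to $|Rg(x)|$ and $0$ as $t\to\infty$. If $Rg(x)=0$, they coincide. Hence $\tau$ is measurable and a.e.\ finite, and we set $\tau=1$ on the exceptional set.

If $1\le t<\tau$, then $|R_{<t}g|\le|R_{>t}g|$. If $t\ge\tau$, then $|Rg|\le2|R_{<\tau}g|\le2M_tg$, so that $|R_{>t}g|\le3M_tg$. In both cases,
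\[
|R_{<t}g-\chi_{\{\tau\le t\}}Rg|\le3J_t,\qquad J_t:=\min\{M_tg,|R_{>t}g|\}.
\]
On the other hand,
\[
R_{<t}f_1-\chi_{\{\tau\le t\}}Rf_1=\chi_{\{\tau>t\}}Rf_1-R_{>t}f_1
\]
is bounded in $L^1$ and tends to $0$, by dominated convergence and Lemma~\ref{l:kernel}(iii). It remains to show that $\|J_t\|_1$ is bounded for $t\ge1$ and tends to $0$. Let $k_t$ be the least integer with $2^{k_t}\ge4\sqrt n\,t$.

\textit{Step 2: the region $|x|\ge2^{k_t}$}. Let $k\ge k_t$, and let $\mathcal F$ consist of the cubes of $\Q_t$ that meet $\{2^k\le|x|<2^{k+1}\}$. Their triples lie in $D_k:=\{2^{k-1}\le|x|\le2^{k+2}\}$, and
\[
\sum_{Q\in\mathcal F}|Q|\sup_Q|R_{>t}g|\le C\int_{\R^n}|g(y)|\int_{D_k}\frac{dx}{(t+|x-y|)^n}\,dy\le Ck.
\]
With $m_k:=\int_{D_k}|g|\,dx$, Lemma~\ref{l:overlap} bounds the integral of $J_t$ over this annulus by
\[
C\,\Phi(m_k,k)\le C\,\Phi(m_k+k^{-2},k)\le C(m_k+k^{-2})\log(1+k^3).
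\]
The moment condition makes these numbers summable in $k$, and $k_t\to\infty$.

\textit{Step 3: the region $|x|<2^{k_t}$}. Let $g_0:=g\chi_{B_{\sqrt t}}$, $g_1:=g-g_0$ and $\eps_t:=\|g_1\|_1$, so that $\eps_t\to0$. Then
\[
J_t\le\min\{M_tg_0,|R_{>t}g_0|\}+\min\{M_tg_1,Ct^{-n}\}+C\eps_tt^{-n}.
\]
The first term is at most $Ct^{-n}$ and vanishes unless $||x|-t|\le\sqrt t$. The region is covered by at most $C$ cubes of $\Q_t$. By Lemma~\ref{l:overlap}, the integral of $J_t$ over it is at most $C(t^{-1/2}+\Phi(\eps_t,1)+\eps_t)$, which is bounded and tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:energy}}

We first estimate pointwise the loss in Minkowski's inequality.

\begin{lemma}\label{l:defect}
Let $f\in W^{\sigma,1}(\R^n)$ and $0<\alpha<\sigma$. Almost everywhere in $\R^n$,
\[
\int_0^\infty|R_{<t}f|\,d\nu_\alpha(t)-\Big|\int_0^\infty R_{<t}f\,d\nu_\alpha(t)\Big|\le2\int_0^\infty\min\{|R_{<t}f|,|U_{\alpha,t}f|\}\,d\nu_\alpha(t).
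\]
\end{lemma}

\begin{proof}
Fix $x$ such that the first integral is finite. Write $v(t):=R_{<t}f(x)$, $u(t):=U_{\alpha,t}f(x)$ and $G(t):=\int_t^\infty v\,d\nu_\alpha$. Fubini's Theorem gives $t^\alpha G=v+u$. Let $e:=G/|G|$ where $G\ne0$, and $e:=0$ elsewhere. The function $|G|$ is absolutely continuous and vanishes at infinity, so
\[
|G(0)|=\int_0^\infty e\cdot v\,d\nu_\alpha.
\]
Now $e\cdot v=|v+u|-e\cdot u\ge|v|-2|u|$, and also $e\cdot v\ge-|v|$. Hence $|v|-e\cdot v\le2\min\{|v|,|u|\}$, and the claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
Assume $\|f\|_1=1$, and put $E:=\|\nabla^\alpha f\|_1$. For $r\ge1$, Lemma~\ref{l:defect} gives
\begin{equation}\label{Ebound}
\E_\alpha(f)\le C\int_0^rh_f\,d\nu_\alpha+C\int_r^\infty\!\!\int_{\R^n}\min\{M_tf,|U_{\alpha,t}f|\}\,dx\,d\nu_\alpha(t).
\end{equation}
By Lemma~\ref{l:kernel}(i) and (iii), we have $\sum_{Q\in\Q_t}|Q|\sup_Q|U_{\alpha,t}f|\le Ct^\alpha(1+E)$ for $t\ge1$. Since $\int_1^\infty\log(t^\alpha)\,d\nu_\alpha=1$, Lemma~\ref{l:overlap} yields, for every $g\in L^1(\R^n)$,
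\begin{equation}\label{gbound}
\int_1^\infty\!\!\int_{\R^n}\min\{M_tg,|U_{\alpha,t}f|\}\,dx\,d\nu_\alpha(t)\le C\,\Phi(\|g\|_1,1+E)+C\|g\|_1.
\end{equation}
Taking $r=1$ and $g=f$, and using \eqref{basic} for $t\le1$, we get \eqref{quant}.

If $f\in\W_*$, then Theorem~\ref{t:strong}(ii) and \eqref{avg2} show that both terms in $\E_\alpha(f)$ equal $\kappa_\alpha\|\tau^{-\alpha}Rf\|_1+o(1)$. Thus $\E_\alpha(f)\to0$. This covers $f\in\W\cap H^1(\R^n)$, so we may now assume that $E\to\infty$.

Given $\eps\in(0,1)$, choose $r\ge1$ such that $g:=f\chi_{\{|x|\ge r\}}$ has $\|g\|_1\le\eps$. For $t\ge r$, the function $M_t(f-g)$ vanishes outside $B_{2t}$, while $|U_{\alpha,t}f|\le Ct^{-n}$. Hence
\[
\int_{\R^n}\min\{M_t(f-g),|U_{\alpha,t}f|\}\,dx\le C.
\]
By \eqref{Ebound} and \eqref{gbound}, $\E_\alpha(f)\le o(1)+C+C\,\Phi(\eps,1+E)$. Therefore $\limsup_{\alpha\to0^+}\E_\alpha(f)/\log E\le C\eps$, and $\eps$ is arbitrary.
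\end{proof}

\subsection{Proof of Theorem~\ref{t:rates}}

The next lemma produces functions whose truncated Riesz transforms grow at a prescribed speed. The construction alternates ranges of scales on which the function looks like a point mass with ranges on which it looks constant.

\begin{lemma}[Prescribed growth]\label{l:block}
Let $L\ge\log(4\sqrt n)$. Let $P\colon[0,\infty)\to[0,\infty)$ be nondecreasing, bounded and $\frac{\lambda_n}2$-Lipschitz, with $P(0)=0$. There is $g\in C_c^\infty(\R^n)$ with $\int g=0$, $\|g\|_{W^{1,1}}\le C$ and
\[
|h_g(e^s)-P(s)|\le C\Big(\frac{P(s)}L+L\Big)\qquad\text{for all }s\ge0.
\]
\end{lemma}

\begin{proof}
In this proof, the constants in $O(\cdot)$ depend only on $n$.

\textit{Step 1: three observations}. Let $g\in C_c^\infty(B_r)$, with $g\ge0$ and $\int g=1$. For $t\ge3r$, the restriction of $R_{<t}g$ to $B_{2r}$ does not depend on $t$. So Lemma~\ref{l:kernel}(ii) and \eqref{basic} give
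\begin{equation}\label{grow}
h_g(t)=h_g(r)+\lambda_n\log(t/r)+O(1)\qquad\text{for }t\ge r.
\end{equation}

For an integer $M\ge1$, let $\tilde g:=M^{-n}\sum_{z\in\{0,\dots,M-1\}^n}g(\cdot-4rz)$, which is supported in $B_{4\sqrt nMr}$. We claim that
\begin{equation}\label{pause}
h_{\tilde g}(t)=h_g(t)\ \text{ for }t\le r,\qquad h_{\tilde g}(t)=h_g(r)+O(1)\ \text{ for }r\le t\le8\sqrt nMr.
\end{equation}
The first identity holds because the transforms of the translates have disjoint supports. For the second, consider the cubes of side $4r$ centered at the points $4rz$, and let $\chi$ be the characteristic function of their union, normalized in $L^1$. Since $\tilde g-\chi$ has zero integral on each cube, Lemma~\ref{l:kernel}(i) gives $\|R_{r,t}(\tilde g-\chi)\|_1\le C$. By \eqref{basic}, $\|R_{r,t}\chi\|_1\le Ct/(Mr)\le C$. This proves \eqref{pause}.

In the same way, $g^\flat:=\frac12(g-g(\cdot-4re_1))$ satisfies
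\begin{equation}\label{stop}
h_{g^\flat}(t)=h_g(t)\ \text{ for }t\le r,\qquad h_{g^\flat}(t)=h_g(r)+O(1)\ \text{ for }t\ge r.
\end{equation}

\textit{Step 2: iteration}. Let $J$ be the largest integer such that $P$ takes the value $\lambda_nJL$. For $0\le j\le J$, let $s_j$ be the first point where $P=\lambda_njL$, and put $s_{J+1}:=\infty$. Then $s_0=0$ and $s_{j+1}-s_j\ge2L$.

Start from $g_0:=\rho$. Given $g_j$ supported in $B_{e^{s_j}}$, with $j<J$, let $g_{j+1}:=\tilde g_j$, formed with
\[
r:=e^{s_j+L},\qquad M:=\big\lfloor e^{s_{j+1}}/(4\sqrt n\,r)\big\rfloor\ge1.
\]
Then $g_{j+1}$ is supported in $B_{e^{s_{j+1}}}$, and $e^{s_{j+1}}\le8\sqrt nMr$. By \eqref{grow} and \eqref{pause}, $h_{g_{j+1}}=h_{g_j}$ on $(0,e^{s_j}]$, and
\[
h_{g_{j+1}}(e^s)=h_{g_j}(e^{s_j})+\lambda_n\min\{s-s_j,L\}+O(1)\qquad\text{for }s_j\le s\le s_{j+1}.
\]
By induction, $h_{g_j}(e^{s_j})=\lambda_njL+O(j+1)$.

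Finally, let $g:=g_J^\flat$, formed with $r=e^{s_J}$. It has zero integral and $\|g\|_{W^{1,1}}\le\|\rho\|_{W^{1,1}}$. For $0\le j\le J$ and $s_j\le s<s_{j+1}$, the above identities and \eqref{stop} give $h_g(e^s)=\lambda_njL+O(j+L)$. Since $0\le P(s)-\lambda_njL\le\lambda_nL$ there, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates}]
By Theorem~\ref{t:energy}, for $0\ne f\in\W$ we have
\[
\|\nabla^\alpha f\|_1\sim\alpha\int_0^\infty e^{-\alpha s}h_f(e^s)\,ds.
\]
By \eqref{abel} and an integration by parts, it follows that $\|\nabla^\alpha f\|_1\sim\int_0^\infty e^{-\alpha s}\psi\,ds$ whenever
\begin{equation}\label{match}
h_f(e^s)\sim\int_0^s\psi\qquad\text{as }s\to\infty.
\end{equation}

\textit{Proof of (i)$\Rightarrow$(ii)}. If $f\in H^1(\R^n)$, take $\psi=\|Rf\|_1\chi_{[0,1]}$. If $\int f\ne0$, take $\psi\equiv\lambda_n|\int f|$. Otherwise, set $\bar h(s):=\max_{0\le u\le s}h_f(e^u)$. By \eqref{jump}, $h_f$ is equivalent to a nondecreasing unbounded function, so $\bar h(s)\sim h_f(e^s)$. Let $\psi(s):=\bar h(s+1)-\bar h(s)$. Then
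\[
0\le\psi(s)\le\sup_{0<u\le1}\|R_{e^s,e^{s+u}}f\|_1\le\lambda_n\|f\|_1.
\]
The supremum tends to $0$ as $s\to\infty$. Indeed, this follows from Lemma~\ref{l:kernel}(ii) for compactly supported functions with zero integral, and these approximate $f$ in $L^1$. Finally, $\int_0^s\psi=\bar h(s)+O(1)$, which gives \eqref{match}.

\textit{Proof of (ii)$\Rightarrow$(i)}. If $\psi$ is integrable or has a positive limit, a suitable $f\in C_c^\infty(\R^n)$ works by \eqref{i:strong} or \eqref{i:energy}. So assume that $\psi\to0$, that $\int_0^\infty\psi=\infty$ and, by homogeneity, that $\psi\le\lambda_n/2$. For $j\ge1$, put
\[
\psi_j:=\min\{\psi,2^{-j}\lambda_n\}-\min\{\psi,2^{-j-1}\lambda_n\},\qquad P_j(s):=2^j\int_0^s\psi_j.
\]
Each $\psi_j$ has bounded support, and $\sum_j\psi_j=\psi$. Let $g_j$ be given by Lemma~\ref{l:block} for $P_j$ and $L_j:=j+\log(4\sqrt n)$. By Lemma~\ref{l:kernel}(ii), there are $r_j$ such that $\int_{\{|x|>r_j\}}|R_{<t}g_j|\,dx\le1$ for all $t$. Choose points $x_j$ so that the balls $B_{r_j}(x_j)$ are disjoint, and set
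\[
f:=\sum_j2^{-j}g_j(\cdot-x_j)\in W^{1,1}(\R^n).
\]
Then $|h_f-\sum_j2^{-j}h_{g_j}|\le2$, and therefore
\[
\Big|h_f(e^s)-\int_0^s\psi\Big|\le C+C\sum_j\frac1j\int_0^s\psi_j.
\]
Each $\psi_j$ is integrable while $\psi$ is not, so the right-hand side is $o(\int_0^s\psi)$. This is \eqref{match}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:opt}}

The counterexamples hide small-scale oscillations under the tail of the Riesz transform of a function with nonzero integral.

\begin{lemma}\label{l:hump}
For every large integer $N$, there is $g_N\in C_c^\infty(B_{e^{4N}})$, with $\int g_N=0$ and $\|g_N\|_{W^{1,1}}\le C$, having the following property. Let $f_0\in C_c^\infty(\R^n)$ with $\int f_0=1$, and let $N$ be large depending on $f_0$ only. If
\[
f=f_0+\eps g_N+\phi,\qquad0<\eps\le e^{-3}\mu_{n,0},\qquad\|\phi\|_{W^{1,1}}\le1/N,
\]
then, with $\alpha:=N^{-1/2}$ and $\beta:=N^{-1}$,
\begin{align}
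\E_\beta(f)&\ge c\,\eps\log N-C,\label{low1}\\
\|\kappa_\alpha^{-1}\nabla^\alpha f-\zeta\,\kappa_\beta^{-1}\nabla^\beta f\|_1&\ge c\,\eps\log N-C\label{low2}
\end{align}
for every measurable $\zeta\colon\R^n\to[0,1]$.
\end{lemma}

\begin{proof}
We divide the argument into three steps.

\textit{Step 1: construction}. Consider the $2\pi N$-periodic functions
\[
a(s):=\frac2N\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\cos\frac{ks}N,\qquad
\tilde a(s):=-\frac2N\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\sin\frac{ks}N,
\]
and $A(s):=\int_0^sa$. We have $|a|,|\tilde a|\le1$ and $|A|\le2N$. Denote by $\langle\cdot\rangle$ the mean over a period. Since $1+Na(Ns)$ is the Fej\'er kernel, $\langle|a|\rangle\le2/N$. Bernstein's inequality and Parseval's identity then give $\langle|a'|\rangle\le2/N$ and $\langle\tilde a^2\rangle\le2/N$. Testing $\tilde a$ against the bounded function $\sum_{k\ge1}k^{-1}\sin(ks/N)$ gives
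\[
\langle\tilde a_+\rangle=\tfrac12\langle|\tilde a|\rangle\ge c\,\frac{\log N}N.
\]

Fix $\eta\in C_c^\infty((1,4))$ with $0\le\eta\le1$ and $\eta=1$ on $[2,3]$. Set
\[
b(x):=\eta\Big(\frac{\log|x|}N\Big)|x|^{-n},\qquad g_N:=\partial_1\big(b\,A(x_1)\big),\qquad p:=b\,\tilde a(x_1)\,e_1,
\]
and $\Omega:=\{2N<\log|x|<3N\}$. Then $\|b\|_1\le CN$ and $\|\nabla b\|_1+\|\nabla^2b\|_1\le Ce^{-N}$.

Let $u\ge0$ be $2\pi N$-periodic and $r\ge e^N$. The integral of $u(x_1)|x|^{-n}$ over $\{r<|x|<er\}$ is at most $C\langle u\rangle$. Over the part of this annulus where $x_1>|x|/2$, it is at least $c\langle u\rangle$. Summing over annuli, and writing $\hat x:=x/|x|$, we get
\begin{equation}\label{pest}
\|g_N\|_{W^{1,1}}\le C,\qquad\int_\Omega|p|^2|x|^n\,dx\le C,\qquad\int_\Omega(p\cdot\hat x)_+\,dx\ge c\log N.
\end{equation}

\textit{Step 2: approximation of the truncations}. Let $r:=N^2$. We claim that
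\begin{equation}\label{gp}
\|R_{<t}g_N-p\|_1\le C\qquad\text{for all }t\ge r.
\end{equation}
The distributional gradient of $K\chi_{\{r<|y|<t\}}$ has total variation at most $C/r$. Integrating by parts in $y_1$, and regarding $a$ as a function of $x_1$ on $\R^n$, we find
\[
\|R_{r,t}g_N\|_1\le\frac Cr\|bA\|_1\le C,\qquad\|R_{r,t}a\|_\infty\le\frac Cr\|A\|_\infty\le\frac CN.
\]
The symbol of $R_{<t}$ tends to $i\xi/|\xi|$ as $t\to\infty$, so $R_{<t}a\to\tilde a\,e_1$. Hence $\|b\,R_{<r}a-p\|_1\le C$. Moreover, since $g_N=ba+A\,\partial_1b$,
\[
\|R_{<r}g_N-b\,R_{<r}a\|_1\le Cr\|\nabla b\|_1+Cr\|\nabla(A\,\partial_1b)\|_1\le C.
\]
This proves \eqref{gp}. By \eqref{basic}, we also have $h_{g_N}(t)\le Ct$ for $t\le1$ and $h_{g_N}(t)\le C\log N$ for $t\le r$. In particular, $\|p\|_1\le C\log N$.

On $\Omega$, define $v_t:=\eps p\,\chi_{\{t>1\}}-K\chi_{B_t}$. For $\gamma\in\{\alpha,\beta\}$, we obtain
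\begin{equation}\label{model}
\int_0^\infty\|R_{<t}f-v_t\|_{L^1(\Omega)}\,d\nu_\gamma(t)\le C.
\end{equation}
Indeed, $f_0$ contributes nothing for $t\le1$, and at most $1$ in total by Lemma~\ref{l:kernel}(ii), if $N$ is large. The function $g_N$ contributes at most $C+C\gamma\log^2N$, because $\nu_\gamma((1,r))\le2\gamma\log N$. Finally, $\phi$ contributes at most $C\|\phi\|_{W^{1,1}}/\gamma$, by \eqref{basic}. Note that
\[
V_\gamma:=\int_0^\infty v_t\,d\nu_\gamma(t)=\eps p-|x|^{-\gamma}K\qquad\text{on }\Omega.
\]

\textit{Step 3: lower bounds}. On $\Omega$ we have $q:=|x|^{-\beta}\in(e^{-3},e^{-2})$, and
\[
|\eps p-K|\ge|K|-\eps p\cdot\hat x,\qquad|\eps p-qK|\le q|K|-\eps p\cdot\hat x+\frac{\eps^2|p|^2}{2q|K|}.
\]
Consequently,
\begin{align*}
\int_0^\infty|v_t|\,d\nu_\beta(t)-|V_\beta|&=(1-q)\eps|p|+q|\eps p-K|-|\eps p-qK|\\
&\ge(1-q)\eps(|p|+p\cdot\hat x)-C|p|^2|x|^n\\
&\ge\eps(p\cdot\hat x)_+-C|p|^2|x|^n.
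\end{align*}
The same difference formed with $R_{<t}f$ is nonnegative on $\R^n$, and its integral is $\kappa_\beta^{-1}\E_\beta(f)$. Thus \eqref{low1} follows from \eqref{pest} and \eqref{model}.

Next, $q|K|\ge\eps|p|$ on $\Omega$, so
\[
(V_\alpha-\zeta V_\beta)\cdot\hat x=(1-\zeta)\eps p\cdot\hat x+\zeta q|K|-|x|^{-\alpha}|K|\ge\eps p\cdot\hat x-|x|^{-\alpha}|K|.
\]
We integrate over $\Omega\cap\{p\cdot\hat x>0\}$. Since $\int_\Omega|x|^{-\alpha}|K|\,dx\le CNe^{-2\sqrt N}$, \eqref{low2} follows from \eqref{pest} and \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
We take $f:=\rho+\sum_{j\ge1}\eps_jg_{N_j}$, where $1=N_0<N_1<\cdots$ and $\eps_j>0$ are chosen inductively. We require that $\eps_j\le c_0\,2^{-j}/N_{j-1}$, with $c_0$ a small dimensional constant. We also require that $N_j$ be large enough to apply Lemma~\ref{l:hump} with $f_0=\rho+\sum_{i<j}\eps_ig_{N_i}$.

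Then $f\in W^{1,1}(\R^n)$ and $\int f=1$, and the terms with $i>j$ form an admissible $\phi$. So $f$ satisfies \eqref{low1} and \eqref{low2} with $(\eps,N)=(\eps_j,N_j)$, for every $j$.

\textit{Proof of (i)}. Choose $\eps_j$ first, and then $N_j$ so large that
\[
\eps_j\log N_j\ge j\big(1+\delta(1/N_j)\log N_j\big).
\]
By \eqref{i:energy}, $\log\|\nabla^\alpha f\|_1\sim\log(1/\alpha)$, so \eqref{low1} gives the claim.

\textit{Proof of (ii)}. Take $\eps_j:=j/\log N_j$. Choose $N_j$ so large that the requirements above hold and that $w\le2^{-j}\log N_j$ on $[0,e^{4N_j}]$. Then $\int|f|\,w(|x|)\,dx<\infty$, because $\sum_jj2^{-j}<\infty$. By \eqref{low1}, $\E_{1/N_j}(f)\to\infty$.

Suppose that $\|\nabla^\alpha f-\tau^{-\alpha}V\|_1$ stays bounded as $\alpha\to0^+$, for some $V$ and $\tau\ge1$. Then so does $\|\kappa_\alpha^{-1}\nabla^\alpha f-\tau^{-\alpha}V\|_1$. With $\alpha=N_j^{-1/2}$, $\beta=N_j^{-1}$ and $\zeta:=\tau^{\beta-\alpha}\in[0,1]$, the left-hand side of \eqref{low2} is then bounded in $j$. Its right-hand side is $cj-C$, a contradiction.
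\end{proof}

\begin{thebibliography}{99}

\bibitem{A79} V.~V. Arestov, \emph{Inequalities for fractional derivatives on the half-line}, Banach Center Publ. \textbf{4} (1979), 19--34.

\bibitem{BCPS14} V.~F. Babenko, M.~S. Churilova, N.~V. Parfinovych and D.~S. Skorokhodov, \emph{Kolmogorov type inequalities for the Marchaud fractional derivatives on the real line and the half-line}, arXiv:1410.7829.

\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BBM01} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal control and partial differential equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{BCCS} E. Bru\`e, M. Calzi, G.~E. Comi and G. Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: asymptotics II}, arXiv:2011.03928.

\bibitem{CS19} G.~E. Comi and G. Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up}, J. Funct. Anal. \textbf{277} (2019), 3373--3435.

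\bibitem{CS23} G.~E. Comi and G. Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: asymptotics I}, arXiv:1910.13419.

\bibitem{DFP26} E. Davoli, A. Fanizza and M. Picerni, \emph{Closing the gap: Maz'ya--Shaposhnikova and asymptotics of fractional perimeters}, arXiv:2605.03955.

\bibitem{DNP21} L. De Luca, M. Novaga and M. Ponsiglione, \emph{The $0$-fractional perimeter between fractional perimeters and Riesz potentials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 1559--1596.

\bibitem{DM21} O. Dom\'inguez and M. Milman, \emph{Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae for fractional Sobolev spaces via interpolation and extrapolation}, arXiv:2111.06297.

\bibitem{G26} G. Garc\'ia-S\'aez, \emph{A short note about the spaces $BV^s(\R^n)$}, arXiv:2609.34760.

\bibitem{KP62} M.~I. Kadec and A. Pe\l czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962), 161--176.

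\bibitem{K66} H. Komatsu, \emph{Fractional powers of operators}, Pacific J. Math. \textbf{19} (1966), 285--346.

\bibitem{MS02} V. Maz'ya and T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{SS15} T.-T. Shieh and D. Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var. \textbf{8} (2015), 321--336.

\bibitem{S70} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
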